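\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\polylog}{polylog}
\DeclareMathOperator{\DT}{DT}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cube}{\{0,1\}^n}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\epsilon}
\newcommand{\Lap}{\mathcal{L}}
\newcommand{\Gen}{\mathcal{G}}
\allowdisplaybreaks

\title{A Pseudorandom Generator for\\ Polynomial Packing and Covering Programs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
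\maketitle

\begin{abstract}
Intersections of $k$ halfspaces have explicit \emph{pseudorandom generators} (PRGs) with seed length polylogarithmic in $k$. For intersections of $k$ \emph{polynomial threshold functions} (PTFs) of higher degree, the known seed lengths are polynomial in $k$. We close this exponential gap for polynomial packing and covering constraints. Our generator $\eps$-fools every system of $k$ degree-$d$ inequalities with nonnegative coefficients over $\{0,1\}^n$, and its seed length is $\poly(d,\log(nk),1/\eps)$. Upper and lower bounds may be mixed, and no regularity, convexity or bound on the coefficients is assumed. This gives a deterministic quasi-polynomial-time algorithm that estimates the fraction of feasible points of such a program. The theorem holds whenever the partial derivatives of the constraints can be written without cancellation. It therefore also covers all linear constraints, positive threshold gates over monotone $\mathsf{AC}^0$ functions, and local polynomials with arbitrary signs, the last also over Gaussian space. The main new ingredient is a Littlewood--Offord inequality for systems of nonlinear constraints whose loss is polylogarithmic in the number of constraints.
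\end{abstract}

\section{Introduction}

A basic goal of complexity theory is to estimate, without randomness, the probability that a simple test accepts a random input. A \emph{pseudorandom generator} (PRG) does this for a whole family of tests at once. It stretches a short seed into a long string on which every test in the family behaves almost as it does on a random string, so that trying all seeds gives the estimate.

\begin{definition}
Let $\mu$ be a distribution on $\R^n$ and let $\mathcal F$ be a family of real functions. A map $\Gen:\{0,1\}^\ell\to\R^n$ \emph{$\eps$-fools} $\mathcal F$ over $\mu$ with \emph{seed length} $\ell$ if
\[
\Big|\E_{z\in\{0,1\}^\ell}[F(\Gen(z))]-\E_{x\sim\mu}[F(x)]\Big|\le\eps\qquad\text{for all }F\in\mathcal F .
\]
It is \emph{explicit} if it is computable in time $\poly(n,\ell)$. Unless we say otherwise, $\mu$ is uniform on $\cube$ and $\Gen$ takes values in $\cube$.
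\end{definition}

Write $\sign(t)=1$ for $t\ge0$ and $\sign(t)=0$ for $t<0$. A degree-$d$ \emph{polynomial threshold function} (PTF) is a function $\sign(p(x))$ with $p$ a polynomial of degree at most $d$, and a \emph{halfspace} is the case $d=1$. Generators for halfspaces have been extended in two directions. One raises the degree of a single constraint \cite{DKN10,MZ13,Kan11,OST20,KM22}. The other keeps the constraints linear and raises their number $k$. It led to the theorem of O'Donnell, Servedio and Tan \cite{OST22} that an intersection of $k$ halfspaces, that is, the feasible set of a $0/1$ linear program, can be fooled with a seed polylogarithmic in $k$.

Yao and Zhao \cite{YZ25} studied both directions together, with $0/1$ quadratic programs as a motivation. Their generator works over Gaussian space and has seed length polynomial in $k$. A program often has at least as many constraints as variables, and then a seed of length $\poly(k)$ saves no randomness. We ask whether the polylogarithmic dependence of \cite{OST22} survives for nonlinear programs, and we show that it does for the following class.

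\begin{definition}
A \emph{degree-$d$ packing constraint} on $x\in\cube$ is an inequality $q(y)\le\theta$, and a \emph{degree-$d$ covering constraint} is an inequality $q(y)\ge\theta$. Here $\theta\in\R$, the polynomial $q$ has degree at most $d$ and nonnegative real coefficients, and each $y_c$ is either $x_c$ or $1-x_c$. Different constraints may complement different coordinates.
\end{definition}

Because of the complementation, every halfspace is a degree-$1$ packing constraint. Degree $2$ includes multidimensional quadratic knapsack problems. An example in degree $3$ is the requirement that, for every vertex of a random graph, the number of triangles through that vertex lies in a prescribed interval.

\begin{table}[t]
\centering\small
\caption{PRGs for Intersections of Threshold Functions}
\label{tbl:related}
\medskip
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{llll}
\toprule
Reference & Function family & Space & Seed length\\
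\midrule
\cite{GOWZ10} & Monotone functions of $k$ halfspaces & both & $O((k\log\frac k\eps+\log n)\log\frac k\eps)$\\
\cite{CDS19} & Intersections of $k$ halfspaces & Gaussian & $O(\log n)+\poly(\log k,1/\eps)$\\
\cite{OST22} & Intersections of $k$ halfspaces & cube & $\poly(\log k,1/\eps)\log n$\\
\cite{MZ13} & One degree-$d$ PTF & cube & $(d/\eps)^{O(d)}\log n$\\
\cite{DKN10} & Intersections of $k$ degree-$2$ PTFs & both & $\poly(k,1/\eps)\log n$\\
\cite{YZ25} & Functions of $k$ degree-$d$ PTFs & Gaussian & $\poly(k,d,1/\eps)\log n$\\
\midrule
Theorem~\ref{thm:informal} & $k$ degree-$d$ packing/covering constraints & cube & $\poly(d,\log(nk),1/\eps)$\\
Theorem~\ref{thm:gauss} & $k$ degree-$d$ $\Delta$-local constraints & Gaussian & $\poly(d,\Delta,\log(nk),1/\eps)$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Prior Work}

Table~\ref{tbl:related} lists the closest results. Gopalan, O'Donnell, Wu and Zuckerman \cite{GOWZ10} fooled monotone functions of $k$ halfspaces with a seed nearly linear in $k$. A polylogarithmic dependence on $k$ was obtained by Harsha, Klivans and Meka \cite{HKM13} for intersections of regular halfspaces, by Servedio and Tan \cite{ST17} for low-weight halfspaces, and by O'Donnell, Servedio and Tan \cite{OST22} for arbitrary halfspaces. The last paper combines a mollifier with a Littlewood--Offord inequality for polytopes, and we follow that division of labor. Chattopadhyay, De and Servedio \cite{CDS19} gave a simpler generator over Gaussian space. The same framework has since been applied to regular positive spectrahedra by Arunachalam and Yao \cite{AY22}, and to thresholds of halfspaces by Qin, Yao, Zhao and Zhou \cite{QYZZ26}. In all of these works the input is read through linear forms.

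For one PTF over the cube, the generator of Meka and Zuckerman \cite{MZ13} has seed length exponential in $d$. Over Gaussian space a polynomial dependence on $d$ is known \cite{OST20,KM22}, and Diakonikolas and Kane \cite{DK26} recently obtained it from bounded independence alone. Servedio and Tan \cite{ST18} fool one arbitrary threshold gate on top of a size-$M$ constant-depth circuit with seed length $2^{O(\sqrt{\log M})}+\polylog(1/\eps)$.

For several PTFs, Diakonikolas, Kane and Nelson \cite{DKN10} treated intersections in degree $2$, and Yao and Zhao \cite{YZ25} treated arbitrary functions of $k$ degree-$d$ PTFs over Gaussian space. Both allow coefficients of any sign, and both pay $\poly(k)$. We know of no earlier generator with seed length $\polylog(nk)$ even for quadratic packing constraints and constant error.

\subsection{Main Result}

\begin{theorem}[Special case of Theorem~\ref{thm:main}]\label{thm:informal}
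Intersections of $k$ degree-$d$ packing and covering constraints over $\cube$ are $\eps$-fooled by an explicit PRG with seed length $\poly(d,\log(nk),1/\eps)$. Arbitrary Boolean functions of $r$ such intersections are $\eps$-fooled with seed length $\poly(r,d,\log(nk),1/\eps)$.
\end{theorem}

Enumerating the seeds estimates the fraction of feasible points to within $\pm\eps$, and finds a feasible point whenever that fraction exceeds $\eps$. The number of points examined is $2^{\poly(d,\log(nk),1/\eps)}$.

The proof uses one property of a constraint $p(x)\ge0$. Each discrete partial derivative of $p$ must be a weighted sum of simple Boolean functions in which terms of opposite sign are never active at the same point. We call such a $p$ \emph{cancellation-free} (Definition~\ref{def:cf}). The theorem thus applies to two further kinds of constraints, which may be mixed with the ones above.
\begin{itemize}
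\item Thresholds, with nonnegative weights, of monotone functions in $\mathsf{AC}^0$. For constant error, an AND of polynomially many such gates and their negations is fooled with seed length $\polylog n$.
\item Polynomials with coefficients of any sign that are \emph{$\Delta$-local}, meaning that each variable shares a monomial with at most $\Delta$ other variables. The seed length is polynomial in $\Delta$.
\end{itemize}
The argument has three components.

\paragraph{(1) Anticoncentration for many nonlinear constraints.}
We show that a random point is rarely close to the boundary of the feasible set. The following consequence can be stated without any normalization.

\begin{theorem}[Special case of Corollary~\ref{cor:LO}]\label{thm:informalLO}
Fix $k$ degree-$d$ packing and covering constraints. The probability that a uniform $x\in\cube$ is feasible and has at least $H$ Hamming neighbors that all violate the same constraint is at most $\poly(d,\log(nk))/\sqrt H$.
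\end{theorem}

The rate $1/\sqrt H$ is attained by a single majority constraint. Bounds of this kind for linear constraints are due to Nazarov \cite{Naz03}, Kane \cite{Kan14} and O'Donnell, Servedio and Tan \cite{OST22}. For a nonlinear constraint the right unit of distance to the boundary changes from point to point, possibly by an enormous factor. We show that this \emph{local scale} can be computed by a constant-depth circuit, so it rarely changes along an edge of the cube. This takes the place of a regularity lemma and avoids its exponential cost in $d$. The bound then follows by estimating a truncated flux through the boundary in two ways.

\paragraph{(2) Pseudorandom restrictions fool the mollifier.}
We replace each constraint by a logistic function of its normalized slack and take the product. Under a pseudorandom restriction, the local scale and the set of influential variables are decided by a shallow decision tree. What remains of each constraint is a small perturbation. The product of logistic functions is bounded on a complex strip whose width does not depend on $k$, so its Taylor expansion converges quickly. The generator is the iterated restriction generator of Ajtai and Wigderson \cite{AW85}, in the form used by Trevisan and Xue \cite{TX13}.

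\paragraph{(3) Discretization.}
Writing each real coordinate as a function of a few bits preserves the absence of cancellation. This transfers the result to Gaussian space, the setting of \cite{YZ25}.

\begin{theorem}[Special case of Theorem~\ref{thm:gauss}]
Intersections of $k$ degree-$d$ PTFs defined by $\Delta$-local polynomials are $\eps$-fooled over $\mathcal N(0,1)^n$ by an explicit PRG with seed length $\poly(d,\Delta,\log(nk),1/\eps)$.
\end{theorem}

\paragraph{Limitations.}
We do not obtain a polylogarithmic dependence on $k$ for dense polynomials with arbitrary signs. Theorem~\ref{thm:informalLO} is false for them. The quadratic constraints $(\sum_cx_c-j)^2\ge1$, for odd $j\le n$, define the set of strings of even weight, and each such string has at least $n/2$ neighbors violating a common constraint. We have also not optimized exponents, and for $d=1$ the dependence on $n$ in \cite{OST22} is better than ours.

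\section{Preliminary}

\paragraph{Basic Notation.}
Let $[n]=\{1,\dots,n\}$ and let $\log$ be the binary logarithm. For $x,y\in\cube$ and $S\subseteq[n]$, the string $x^{S\gets y}$ agrees with $y$ on $S$ and with $x$ elsewhere. We write $x^{c\gets b}$ for $x$ with coordinate $c$ set to $b$, and $x^{\oplus c}$ for $x$ with coordinate $c$ flipped. Put $\sigma_c(x)=2x_c-1$ and $\partial_cf(x)=f(x^{c\gets1})-f(x^{c\gets0})$, so that
\[
f(x)-f(x^{\oplus c})=\sigma_c(x)\,\partial_cf(x).
\]
A random string is \emph{$t$-wise independent} if any $t$ of its bits are uniform. Such a string can be sampled explicitly from $O(t\log n)$ random bits, and it gives every polynomial of degree at most $t$ its uniform expectation.

\paragraph{Analysis on the Cube.}
Every $f:\cube\to\R$ has a Fourier expansion in the products of the $\sigma_c$. We write $f^{\le t}$ and $f^{>t}$ for its parts of degree at most $t$ and above $t$, and $\|f\|_q=(\E|f|^q)^{1/q}$. For $\rho\in[0,1]$, the noise operator is $T_\rho f(x)=\E_{S,y}f(x^{S\gets y})$, where $y$ is uniform and $S$ contains each coordinate independently with probability $1-\rho$. The Laplacian is $\Lap f(x)=\frac12\sum_c(f(x)-f(x^{\oplus c}))$. They multiply the degree-$j$ part of $f$ by $\rho^j$ and by $j$, respectively. We use two standard inequalities.

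\begin{lemma}[{\cite[Theorem 2]{BBLM05}}]\label{lem:moment}
There is an absolute constant $C_1\ge1$ such that every $f:\cube\to\R$ and $q\ge2$ satisfy
$\|f-\E f\|_q\le C_1\sqrt q\,\big\|(\sum_c(\partial_cf)^2)^{1/2}\big\|_q$.
\end{lemma}

\begin{lemma}[A.\ A.\ Markov]\label{lem:markov}
If $Q$ is a univariate polynomial of degree at most $t$ with coefficients in a real normed space, then $\|Q'(1)\|\le2t^2\max_{0\le\rho\le1}\|Q(\rho)\|$.
\end{lemma}

The vector-valued form follows from the scalar one by applying a linear functional of norm one that attains $\|Q'(1)\|$.

\paragraph{Constant-Depth Circuits.}
Circuits have unbounded fan-in AND and OR gates over literals and constants. Their size is the total number of gates and wires. We fix a constant $h$ throughout. All circuits below have depth at most $h+O(1)$ and are called \emph{constant-depth}. Implicit constants, including the exponents in $\poly$ and $\polylog$, may depend on $h$. For polynomial constraints one can take $h=2$. We write $\DT(f)$ for the decision tree depth of $f$. The restriction $f_{S,z}$ is the function $y\mapsto f(z^{S\gets y})$.

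\begin{lemma}[\cite{LMN93}]\label{lem:LMN}
For all $M\ge2$ and $\delta\in(0,1)$ there is $t=\polylog(M/\delta)$ such that $\|f^{>t}\|_2\le\delta$ whenever $f$ has a constant-depth circuit of size $M$. By the triangle inequality, the same bound holds for any average of such functions.
\end{lemma}

\begin{lemma}[\cite{Baz09}]\label{lem:bazzi}
There is $t=O(\log^2(m/\delta))$ such that every $t$-wise independent distribution $\delta$-fools all CNFs with at most $m$ clauses.
\end{lemma}

\begin{fact}[Approximate thresholds]\label{fact:apx}
Let $a_1,\dots,a_m\ge0$ and $\theta>0$. There is a circuit of size $\poly(m)$ and absolute constant depth that, on input $b\in\{0,1\}^m$, outputs $0$ if $\sum_ja_jb_j\le\theta$ and outputs $1$ if $\sum_ja_jb_j\ge2\theta$.
\end{fact}

\begin{fact}[Pseudorandom restrictions]\label{fact:switch}
For every integer $w\ge\max\{2,\log n\}$ there is a random set $S\subseteq[n]$, explicitly samplable from $\poly(w)$ bits, with the following properties.
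\begin{enumerate}
\item The events $c\in S$ are $w$-wise independent and have a common probability $\alpha\in[w^{-O(1)},1/w]$.
\item If $f$ has a constant-depth circuit of size $M$, and $z$ is uniform and independent of $S$, then $\Pr[\DT(f_{S,z})>w]\le M2^{-w}$.
\end{enumerate}
\end{fact}

These two facts are standard consequences of \cite{Ajt83,AB84} and \cite{TX13}. Appendix~\ref{app:facts} gives the derivations.

\paragraph{Cancellation-Free Functions.}

\begin{definition}\label{def:cf}
A function on $\cube$ is \emph{$M$-conical} if it is a linear combination, with nonnegative real weights, of at most $M$ Boolean functions that have circuits of size at most $M$ and depth at most $h$. A function $p:\cube\to\R$ is \emph{$M$-cancellation-free} if, for every $c\in[n]$, both $\max\{\partial_cp,0\}$ and $\max\{-\partial_cp,0\}$ are $M$-conical.
\end{definition}

The class is closed under $p\mapsto\theta\pm p$. It contains the following functions.

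\begin{lemma}\label{lem:examples}
\begin{enumerate}
\item Let $p=\sum_{j\le M}a_jC_j$, where $a_j\ge0$ and each $C_j$ has a circuit of size $M$ and depth $h-1$. Suppose that for each $c$ the $C_j$ are either all nondecreasing or all nonincreasing in $x_c$. Then $p$ is $O(M)$-cancellation-free.
\item Every degree-$d$ packing or covering constraint has the form $p\ge0$ with $p$ being $(n+1)^{O(d)}$-cancellation-free.
\item If each $\partial_cp$ depends on at most $\Delta$ variables, then $p$ is $2^{O(\Delta+1)}$-cancellation-free.
\end{enumerate}
\end{lemma}

\begin{proof}
If $C_j$ is nondecreasing in $x_c$, then $\partial_cC_j$ is the Boolean function $C_j(x^{c\gets1})\wedge\neg C_j(x^{c\gets0})$. The nonincreasing case is symmetric. This gives the first item, and the second is the case where the $C_j$ are monomials. For the third, a nonnegative function of $\Delta$ bits is a nonnegative combination of $2^\Delta$ conjunctions.
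\end{proof}

We will also use the identity
\begin{equation}\label{eq:telescope}
p(x)=p(0)+\sum_{c=1}^nx_c\cdot\partial_cp(x_1,\dots,x_{c-1},0,\dots,0).
\end{equation}
It writes an $M$-cancellation-free $p$ as a real linear combination of at most $2nM+1$ constant-depth circuits of size $O(M)$. We call these the \emph{components} of $p$.

\section{Fooling the Intersections via Pseudorandom Restrictions}

This section proves the general form of the main theorem.

\begin{theorem}\label{thm:main}
For all $n,M,k,r$ and $\eps\in(0,1/2)$ there is an explicit PRG with seed length $\poly(r,\log(nkM),1/\eps)$ that $\eps$-fools every function
\[
F(x)=f(P_1(x),\dots,P_r(x)),\qquad P_j(x)=\prod_{i=1}^k\sign(p_{j,i}(x)),
\]
where $f:\{0,1\}^r\to\{0,1\}$ is arbitrary and each $p_{j,i}:\cube\to\R$ is $M$-cancellation-free.
\end{theorem}

Theorem~\ref{thm:informal} follows from this and Lemma~\ref{lem:examples}. The proof depends on an integer parameter $H$ and has the following steps.
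\begin{itemize}
\item \textbf{Normalization.} To each constraint $p_i$ we attach a scale $s_i(x)>0$, chosen so that the derivatives of $p_i$ at $x$, measured in units of $s_i(x)$ and truncated at $1$, have squared norm $\Theta(H)$ (Section~\ref{sec:scale}). We then set
\begin{equation}\label{eq:u}
u_i(x)=-\frac{p_i(x)}{s_i(x)},\qquad U(x)=\max_{i\in[k]}u_i(x).
\end{equation}
The point $x$ is feasible exactly when $U(x)\le0$.
\item \textbf{Anticoncentration.} We prove $\Pr[|U|\le2]\le\polylog(kM)/\sqrt H$ (Section~\ref{sec:anti}).
\item \textbf{Hybrid argument.} Let $\lambda(t)=1/(1+e^t)$. For $\Gamma\ge1$ and $\theta_1,\dots,\theta_k\in\R$, we fool the mollifier
\begin{equation}\label{eq:moll}
\Psi(x)=\prod_{i=1}^k\lambda\big(\Gamma(u_i(x)+\theta_i)\big)
\end{equation}
in Sections~\ref{sec:step} and~\ref{sec:moll}.
\end{itemize}
Section~\ref{sec:proof} combines the three. The scales and the circuits computing them appear only in the analysis.

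We first remove a degeneracy. Call an $M$-cancellation-free function \emph{padded} if $M\ge n\ge32$ and, at every point, at least $n/2$ of its derivatives are nonzero. Given any $M$-cancellation-free $p$, introduce $\max\{n,32\}$ new variables and add $\eta$ times their sum to $p$. For small enough $\eta>0$ this does not change $\sign(p)$ anywhere. After increasing $M$ if necessary, the new function is padded. A generator for the padded functions gives one for the original functions by discarding the new coordinates. \emph{For the rest of this section all constraints are padded, and $H$ is an integer with $1\le H\le n/4$.}

\subsection{The Local Scale}\label{sec:scale}

For one constraint $p$ and $s>0$, define
\[
N_s(x)=\sum_{c=1}^n\min\Big\{1,\Big(\frac{\partial_cp(x)}{s}\Big)^2\Big\}.
\]
The function $|\partial_cp|$ is a nonnegative combination of at most $2M$ circuits. By Fact~\ref{fact:apx}, for every $c$ and $\theta>0$ there is a constant-depth circuit $D_{c,\theta}$ of size $\poly(M)$ such that
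\begin{equation}\label{eq:D}
D_{c,\theta}(x)=1\ \Longrightarrow\ |\partial_cp(x)|>\theta,\qquad
D_{c,\theta}(x)=0\ \Longrightarrow\ |\partial_cp(x)|<2\theta .
\end{equation}

\begin{lemma}\label{lem:scale}
There is a function $s:\cube\to(0,\infty)$ that takes at most $\poly(M)$ values, whose level sets have constant-depth circuits of size $\poly(M)$, and that satisfies
\[
H/200\le N_{s(x)}(x)\le65H\qquad\text{for every }x\in\cube.
\]
\end{lemma}

\begin{proof}
We first approximate $N_s$ by a nonnegative combination of circuits. Let
\[
\widetilde N_s(x)=\sum_{c=1}^n\sum_{j=0}^{\lceil\log n\rceil}4^{-j}D_{c,2^{-j}s}(x).
\]
Fix $c$ and put $v=|\partial_cp(x)|/s$. Only indices with $2^{-j}<v$ contribute to the inner sum, so it is at most $\frac43\min\{1,v^2\}$. If $v\ge2/n$, then the least $j\ge0$ with $2^{-j}\le v/2$ lies in the range of summation and contributes at least $\frac1{16}\min\{1,v^2\}$. The coordinates with $v<2/n$ contribute at most $4/n\le1/8$ to $N_s(x)$. Hence
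\begin{equation}\label{eq:Ntilde}
\tfrac1{16}\big(N_s-\tfrac18\big)\le\widetilde N_s\le\tfrac43N_s .
\end{equation}
Two applications of Fact~\ref{fact:apx} give a constant-depth circuit $B_s$ of size $\poly(M)$ that accepts if $H/64\le\widetilde N_s\le2H$, and accepts only if $H/128<\widetilde N_s<4H$. By \eqref{eq:Ntilde}, $B_s(x)=1$ implies $H/200\le N_s(x)\le65H$.

Let $\mathcal S$ be the set of powers of two that lie in $[a,4M\sqrt{2n}\,a]$ for some positive weight $a$ in the representation of some $|\partial_cp|$. Then $|\mathcal S|\le\poly(M)$. We claim that every $x$ is accepted by $B_s$ for some $s\in\mathcal S$.

The function $s\mapsto N_s(x)$ is continuous and tends to $0$ at infinity. Since $p$ is padded, its limit at $0$ is at least $n/2$. So there is $s_0$ with $N_{s_0}(x)=H+1/2$. The terms of $N_{s_0}(x)$ that are smaller than $1$ add up to at least $1/2$, and thus $s_0/\sqrt{2n}\le|\partial_cp(x)|<s_0$ for some $c$. Let $a$ be the largest weight of a term of $|\partial_cp|$ that is active at $x$. Then $a\le|\partial_cp(x)|\le2Ma$, so the power of two $s\in[s_0,2s_0)$ belongs to $\mathcal S$. It satisfies $(H+1/2)/4\le N_s(x)\le H+1/2$. By \eqref{eq:Ntilde}, $H/64\le\widetilde N_s(x)\le2H$, which proves the claim.

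Define $s(x)$ to be the largest $s\in\mathcal S$ with $B_s(x)=1$. Each level set is an AND of circuits $B_s$ and their negations.
\end{proof}

From now on $s_i$ denotes the scale that this lemma assigns to $p_i$, and $u_i,U$ are as in \eqref{eq:u}.

\subsection{Anticoncentration of the Largest Violation}\label{sec:anti}

We need two estimates that hold simultaneously for many functions with small Fourier tails. The first bounds sensitivity. The second gives square-root cancellation in a sum $\sum_c\sigma_c\phi_c$ even though the coefficients $\phi_c$ depend on $x$. Applying Markov's inequality along the noise semigroup is a known device (see \cite{FHKL16}), and the identity \eqref{eq:decouple} below is in the spirit of the one in \cite{IVV20}.

\begin{lemma}\label{lem:div}
Let $K,t\ge1$ be integers. Suppose that each function $g$ among the $A_j$ and $\phi_{j,c}$ below satisfies $\|g^{>t}\|_2\le1/(Kn)$.
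\begin{enumerate}
\item[(a)] If $A_1,\dots,A_K:\cube\to\{0,1\}$, then $\E\max_j|\Lap A_j|\le4t^2+1$.
\item[(b)] For $j\in[K]$ and $c\in[n]$, let $\phi_{j,c}:\cube\to\R$ be a function that does not depend on $x_c$. If $\sum_c\phi_{j,c}(x)^2\le Y$ for all $j$ and $x$, then
\[
\E\max_j\Big|\sum_c\sigma_c\phi_{j,c}\Big|\le2(t+1)^2\big(\sqrt{2Y\ln(2K)}+1\big)+1 .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Give $K$-tuples of functions the norm $\|(g_j)_j\|_*=\E\max_j|g_j|$. It is at most $\sum_j\|g_j\|_2$.

\textbf{(a)} The tuple $Q(\rho)=(T_\rho A_j^{\le t})_j$ is a polynomial in $\rho$ of degree at most $t$. Since $|T_\rho A_j|\le1$, we have $\|Q(\rho)\|_*\le2$ on $[0,1]$. Lemma~\ref{lem:markov} gives $\|(\Lap A_j^{\le t})_j\|_*=\|Q'(1)\|_*\le4t^2$. The high-degree parts add at most $\sum_jn\|A_j^{>t}\|_2\le1$.

\textbf{(b)} Let $Z_j^\rho=\sum_c\sigma_cT_\rho\phi_{j,c}$, and take $S,y$ as in the definition of $T_\rho$. Since $\phi_{j,c}$ ignores coordinate $c$, the value $\phi_{j,c}(x^{S\gets y})$ is independent of the event $c\in S$. Therefore
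\begin{equation}\label{eq:decouple}
(1-\rho)Z^\rho_j(x)=\E_{S,y}\sum_{c\in S}\sigma_c(x)\,\phi_{j,c}(x^{S\gets y}).
\end{equation}
Fix $S$, $y$ and the coordinates of $x$ outside $S$. The inner sum is then a sum of independent uniform signs with fixed coefficients of squared norm at most $Y$. The expected maximum absolute value of $K$ such sums is at most $\sqrt{2Y\ln(2K)}$. By convexity, $\|(1-\rho)Z^\rho\|_*\le\sqrt{2Y\ln(2K)}$.

Now let $P(\rho)=(\sum_c\sigma_cT_\rho\phi_{j,c}^{\le t})_j$. The tail hypothesis gives $\|P(\rho)-Z^\rho\|_*\le1$ on $[0,1]$. The polynomial $Q(\rho)=(1-\rho)P(\rho)$ has degree at most $t+1$, and its norm on $[0,1]$ is at most $\sqrt{2Y\ln(2K)}+1$. Since $Q'(1)=-P(1)$, Lemma~\ref{lem:markov} bounds $\|P(1)\|_*$. Finally $\|Z^1\|_*\le\|P(1)\|_*+1$.
\end{proof}

\begin{theorem}\label{thm:anti}
For uniform $x\in\cube$,
\[
\Pr[|U(x)|\le2]\le\frac{\polylog(kM)}{\sqrt H},
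\]
where the numerator does not depend on $H$.
\end{theorem}

\begin{proof}
Let $\kappa$ be the odd increasing function with $\kappa(v)=1-e^{-v}$ for $v\ge0$. We use
\begin{equation}\label{eq:kappa}
\tfrac13\min\{1,v^2\}\le\kappa(v)^2\le\min\{1,v^2\},\qquad \kappa(v)\,|\kappa(v)|=2\kappa(v)-\kappa(2v).
\end{equation}
For each $x$ fix an index $i=i(x)$ with $u_i(x)=U(x)$. Call $c$ \emph{stable} at $x$ if $s_i(x^{\oplus c})=s_i(x)$, and let $m(x)$ be the number of unstable coordinates. For stable $c$ put
\[
v_c(x)=u_i(x)-u_i(x^{\oplus c})=-\sigma_c(x)\frac{\partial_cp_i(x)}{s_i(x)},
\]
and for $b\in\{1,2\}$ put $Z_b(x)=\sum_{c\text{ stable}}\kappa(b\,v_c(x))$.

\paragraph{Bounding $m$, $Z_1$ and $Z_2$.}
We claim that
\begin{equation}\label{eq:E}
\mathcal E:=\E\big[m+|Z_1|+|Z_2|\big]\le\polylog(kM)\sqrt H .
\end{equation}
For each $i\in[k]$ and each value $s$ of $s_i$, let $A_{i,s}=\one[s_i=s]$ and
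\[
\phi_{(i,s,b),c}(x)=A_{i,s}(x^{c\gets0})\,A_{i,s}(x^{c\gets1})\,\kappa\big(b\,\partial_cp_i(x)/s\big).
\]
With $i=i(x)$ and $s=s_i(x)$ we have
\[
m(x)=2\Lap A_{i,s}(x),\qquad Z_b(x)=-\sum_c\sigma_c(x)\,\phi_{(i,s,b),c}(x).
\]
There are $K\le k\poly(M)$ triples $(i,s,b)$, so it is enough to check the hypotheses of Lemma~\ref{lem:div} with $Y=260H$ and $t=\polylog(kM)$.

The function $\phi_{(i,s,b),c}$ ignores $x_c$ and vanishes unless $s_i(x)=s$. So \eqref{eq:kappa} and Lemma~\ref{lem:scale} give $\sum_c\phi_{(i,s,b),c}^2\le b^2\cdot65H\le Y$ everywhere. For the Fourier tails, write $b\,\partial_cp_i/s=g^+-g^-$ as the difference of its positive and negative parts. At each point one of them is zero, so $\kappa(g^+-g^-)=\kappa(g^+)-\kappa(g^-)$. If $g=\sum_ja_jC_j$ is $M$-conical, then $\kappa(g)=1-\prod_je^{-a_jC_j}$. This is the expected value of a random OR that contains each $C_j$ independently with probability $1-e^{-a_j}$. Hence $\phi_{(i,s,b),c}$ is a difference of two averages of constant-depth circuits of size $\poly(M)$. Lemma~\ref{lem:LMN} applies to these averages and to the $A_{i,s}$, and \eqref{eq:E} follows.

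\paragraph{Bounding the flux from above.}
Let $\chi:\R\to[0,1]$ equal $0$ on $(-\infty,-2]$, equal $1$ on $[3,\infty)$, and be linear in between. Write $U^c(x)=U(x^{\oplus c})$ and define
\[
\Phi=\E\Big[\chi(U)\sum_c\kappa(U-U^c)\Big].
\]
Because $U$ is a maximum, $U(x)-U^c(x)\le v_c(x)$ for each stable $c$. Each unstable coordinate contributes at most $1$. The inner sum is therefore at most $Z_1+m$, and $\Phi\le\mathcal E$.

\paragraph{Bounding the flux from below.}
Pairing $x$ with $x^{\oplus c}$ and using that $\kappa$ is odd gives
\begin{equation}\label{eq:flux}
\Phi=\E\sum_{c:\,U^c>U}\big(\chi(U^c)-\chi(U)\big)\,\kappa(U^c-U),
\end{equation}
in which every term is nonnegative. Suppose $|U(x)|\le2$, and let $c$ be stable with $v_c<0$. Then $U^c\ge U+|v_c|$, so $\chi(U^c)-\chi(U)\ge\frac15\min\{1,|v_c|\}$. The term of $c$ in \eqref{eq:flux} is thus at least $\kappa(v_c)^2/5$. By \eqref{eq:kappa} and the lower bound in Lemma~\ref{lem:scale},
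\[
2\sum_{c\text{ stable},\ v_c<0}\kappa(v_c)^2=\sum_{c\text{ stable}}\kappa(v_c)^2-(2Z_1-Z_2)\ge\frac H{600}-m-2|Z_1|-|Z_2| .
\]
Integrating over the event $|U|\le2$ gives $10\,\Phi\ge\frac H{600}\Pr[|U|\le2]-2\mathcal E$. Together with $\Phi\le\mathcal E$, this yields $\Pr[|U|\le2]\le7200\,\mathcal E/H$. Now apply \eqref{eq:E}.
\end{proof}

\begin{corollary}\label{cor:LO}
Let $p_1,\dots,p_k$ be $M$-cancellation-free, not necessarily padded, and let $H'\in[n]$. The probability that all $p_i(x)\ge0$ and that, for some $i$, at least $H'$ coordinates $c$ satisfy $p_i(x^{\oplus c})<0$, is at most $\polylog(nkM)/\sqrt{H'}$.
\end{corollary}

\begin{proof}
Padding does not change the event. We may assume $H'\ge66$, and we take $H=\lfloor(H'-1)/65\rfloor$. On the event, $H'$ coordinates have $|\partial_cp_i(x)|>p_i(x)$. If $p_i(x)\ge s_i(x)$, then $N_{s_i(x)}(x)\ge H'>65H$, contradicting Lemma~\ref{lem:scale}. So $-1<U(x)\le0$, and Theorem~\ref{thm:anti} applies.
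\end{proof}

\subsection{One Step of the Hybrid Argument}\label{sec:step}

We now show that the bits in a sparse pseudorandom set can be replaced by bits with bounded independence, with little effect on the mollifier.

\begin{lemma}\label{lem:step}
Let $\delta\in(0,1/2)$. There are integers $w,t\le\poly(H,\Gamma,\log(kM/\delta))$, determined by $H,\Gamma,k,M,\delta$, such that the following holds. Let $S$ be the set of Fact~\ref{fact:switch} with parameter $w$, let $y$ be $t$-wise independent, and let $z$ be uniform, the three being independent. If $\Psi'$ is obtained from the mollifier \eqref{eq:moll} by substituting constants for some of the variables, then
\[
\big|\E\Psi'(z^{S\gets y})-\E\Psi'(z)\big|\le\delta .
\]
\end{lemma}

\begin{proof}
We make the same substitution in every circuit below, which does not increase its size. Thus $z$ is uniform on the subcube defined by the substitution, and $S$ stands for its intersection with the remaining coordinates. Let $q$ be the least even integer with $q\ge\log(8k/\delta)$, and set
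\[
\tau=\frac1{2C_1q},\qquad W=\Big\lceil\frac{260\,\Gamma^2H}{\tau^2}\Big\rceil .
\]

\paragraph{Influential coordinates.}
Fix $i$. Using the circuits \eqref{eq:D} for $p_i$, let $V_i(x)$ be the set of $c$ with $D_{c,\theta}(x)=1$, where $\theta=\tau s_i(x)/(2\Gamma)$. Each $c\in V_i(x)$ contributes at least $\tau^2/(4\Gamma^2)$ to $N_{s_i(x)}(x)\le65H$, so $|V_i(x)|\le W$. Define
\[
e_{i,c}(x)=\one[c\notin V_i(x)]\cdot\Big(\frac{\Gamma\,\partial_cp_i(x)}{s_i(x)}\Big)^2 .
\]
For $c\notin V_i(x)$ we have $|\partial_cp_i(x)|/s_i(x)<\tau/\Gamma\le1$. Hence, at every point,
\begin{equation}\label{eq:light}
e_{i,c}\le\tau^2,\qquad\sum_ce_{i,c}\le65\,\Gamma^2H\le W\tau^2 .
\end{equation}
Call $(s_i(x),V_i(x))$ the \emph{$i$-th label} of $x$. There are $M^{O(W)}$ possible labels, and the points with a given label are recognized by a constant-depth circuit of size $\poly(M)$. Encode labels by strings of $O(W\log M)$ bits. Each bit is an OR over labels, so it has a constant-depth circuit of size $M^{O(W)}$.

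\paragraph{Good restrictions.}
A restriction consists of $S$ and the bits of $z$ outside $S$. Call it \emph{good} if, for every $i$, all bits of the $i$-th label and all components of $p_i$ in \eqref{eq:telescope} restrict to decision trees of depth at most $w$. By Fact~\ref{fact:switch} and a union bound, we can choose $w=O(W\log M+\log(k/\delta))$, with $w\ge\max\{W,q,\log M\}$, so that the restriction is good with probability at least $1-\delta/4$.

Fix a good restriction and regard all functions as functions on $\{0,1\}^S$. Each $p_i$ now has degree at most $w$. Build a decision tree $\mathcal T_i$ that first determines the $i$-th label $(s,V)$ and then queries the coordinates in $V\cap S$. Its depth is at most some $D=O(wW\log M)$ with $D\ge w$. Write
\[
\Gamma(u_i+\theta_i)=\mu_i+R_i,
\]
where $\mu_i$ at a point is the uniform average of the left side over the leaf of $\mathcal T_i$ containing that point. On a leaf the label is constant and the unqueried coordinates lie outside $V_i$. So on that leaf $R_i$ has mean zero, has degree at most $w$, and satisfies $(\partial_cR_i)^2=e_{i,c}$ for each unqueried $c\in S$. It follows that $|R_i|\le n$ everywhere, and that $R_i$ has degree at most $2D$ on $\{0,1\}^S$.

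\paragraph{Moments of $R_i$.}
Apply Lemma~\ref{lem:moment} on each leaf, and average over leaves and good restrictions. Since the right side is nonnegative, we may then drop the requirement that the restriction be good:
\[
\E_{S,z}\big[\one[\text{good}]\,R_i(z)^q\big]\le(C_1^2q)^{q/2}\ \E_z\E_S\Big(\sum_{c\in S}e_{i,c}(z)\Big)^{q/2}.
\]
The numbers $e_{i,c}(z)$ do not depend on $S$. Expand the power as a sum over sequences of $q/2$ indices. A sequence with $j$ distinct indices lies in $S$ with probability at most $\alpha^j$. Sum over the indices one at a time, starting from the last. By \eqref{eq:light}, the choices that repeat an earlier index contribute at most $(q/2)\tau^2$, and the others contribute at most $\alpha W\tau^2\le\tau^2$. So the inner expectation is at most $(q\tau^2)^{q/2}$, and
\begin{equation}\label{eq:Rmoment}
\E_{S,z}\big[\one[\text{good}]\,R_i(z)^q\big]\le(C_1q\tau)^q=2^{-q}.
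\end{equation}

\paragraph{Taylor expansion.}
If $|\operatorname{Im}\zeta|\le1$, then $e^\zeta$ has positive real part and $|\lambda(\zeta)|\le1$. Fix a point of $\{0,1\}^S$ and let $R=\max_i|R_i|$. The function
\[
\psi(\zeta)=\prod_i\lambda(\mu_i+\zeta R_i)
\]
is holomorphic and bounded by $1$ on the strip $|\operatorname{Im}\zeta|\le1/R$. Cauchy's estimate gives $|\psi^{(q)}(\zeta)|/q!\le R^q$ for all real $\zeta$. By Taylor's theorem on $[0,1]$,
\begin{equation}\label{eq:taylor}
|\Psi'-\Pi|\le\sum_{i=1}^kR_i^q,\qquad\text{where}\quad
\Pi=\sum_{\substack{\nu\in\mathbb Z_{\ge0}^k\\ \nu_1+\dots+\nu_k<q}}\ \prod_{i=1}^k\frac{\lambda^{(\nu_i)}(\mu_i)}{\nu_i!}R_i^{\nu_i}.
\end{equation}
The bound $\sum_iR_i^q$ has degree at most $2qD$. For $t\ge2qD$ its expectation under $y$ equals its uniform expectation.

\paragraph{Fooling $\Pi$.}
There are at most $(k+1)^q$ terms in $\Pi$. The term of $\nu$ has the form $Q_\nu\cdot\prod_{i:\nu_i=0}\lambda(\mu_i)$, where $Q_\nu$ collects the factors with $\nu_i>0$. Such a factor has degree at most $D+\nu_iw$. It is bounded by $n^{\nu_i}$, since $|\lambda^{(j)}|\le j!$ on $\R$ by Cauchy's estimate. So $Q_\nu$ has degree at most $2qD$ and is bounded by $n^q$. Expanding its Fourier characters, we can write $Q_\nu$ as a linear combination of conjunctions of at most $2qD$ literals, with total absolute weight $n^{O(qD)}$.

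Let $\xi_1,\dots,\xi_k$ be independent and uniform in $[0,1]$. Then
\[
\prod_{i:\nu_i=0}\lambda(\mu_i)=\E_\xi\bigwedge_{i:\nu_i=0}\one[\xi_i\le\lambda(\mu_i)].
\]
For fixed $\xi$, the $i$-th condition is decided by $\mathcal T_i$, so the conjunction is a CNF with at most $k2^D$ clauses. Altogether, $\Pi$ is a linear combination of CNFs with at most $k2^D+2qD$ clauses each, with total absolute weight $(nk)^{O(qD)}$. By Lemma~\ref{lem:bazzi}, there is $t=O((qD\log(nk/\delta))^2)$, which we take to be at least $2qD$, such that $y$ fools $\Pi$ with error $\delta/4$.

Finally, average over restrictions. The bad ones contribute at most $\delta/4$, since $0\le\Psi'\le1$. By \eqref{eq:Rmoment} and \eqref{eq:taylor}, the total error is at most $\delta/4+\delta/4+2k2^{-q}\le\delta$.
\end{proof}

\subsection{Fooling the Whole Mollifier}\label{sec:moll}

\begin{lemma}\label{lem:moll}
For $\delta\in(0,1/2)$ there is an explicit generator, determined by $n,H,\Gamma,k,M,\delta$, that has seed length $\poly(H,\Gamma,\log(kM/\delta))$ and $\delta$-fools every mollifier \eqref{eq:moll} with at most $k$ factors.
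\end{lemma}

\begin{proof}
Take $w$ and $t$ from Lemma~\ref{lem:step} with error $\delta/(2n)$. The proof of that lemma applies unchanged to fewer than $k$ factors. Let $\alpha$ be as in Fact~\ref{fact:switch}, and let $L=\lceil\alpha^{-1}\ln(2n/\delta)\rceil$. If $L>n$, then $n$ truly random bits already meet the claimed bound, so assume $L\le n$.

The generator draws independent copies $(S_1,y^1),\dots,(S_L,y^L)$ of $(S,y)$. It sets $x_c=y^j_c$ for the least $j$ with $c\in S_j$, and $x_c=0$ if there is no such $j$. This uses $L\cdot(\poly(w)+O(t\log n))$ random bits.

Let $X_j$ be the string in which the coordinates in $S_1\cup\dots\cup S_j$ are set as above and all others are uniform. Condition on the first $j-1$ pairs, and let $\Psi'$ be $\Psi$ with the coordinates they determine substituted. Then $\Psi(X_{j-1})$ is distributed as $\Psi'(z)$, and $\Psi(X_j)$ as $\Psi'(z^{S_j\gets y^j})$. Lemma~\ref{lem:step} therefore gives
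\[
|\E\Psi(X_L)-\E\Psi(X_0)|\le L\cdot\frac\delta{2n}\le\frac\delta2 .
\]
The string $X_0$ is uniform. The string $X_L$ differs from the generator's output with probability at most $n(1-\alpha)^L\le\delta/2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{proof}
By Theorem~\ref{thm:anti}, we can choose $H=\poly(r,\log(kM),1/\eps)$ so that its bound is at most $\eps/(8r)$. If this $H$ exceeds $n/4$, we output $n$ truly random bits. Otherwise put
\[
\Gamma=\ln\frac{16rk}\eps,\qquad\eta=ke^{-\Gamma}=\frac\eps{16r},\qquad\delta=\frac\eps{4\cdot3^r},
\]
and use the generator of Lemma~\ref{lem:moll} with $rk$ in place of $k$. Its seed length is $\poly(r,\log(kM),1/\eps)$.

Define $u_{j,i}$ and $U_j$ for the $j$-th intersection as in \eqref{eq:u}, and let
\[
\Psi_j^-=\prod_i\lambda\big(\Gamma(u_{j,i}+1)\big),\qquad\Psi_j^+=\prod_i\lambda\big(\Gamma(u_{j,i}-1)\big).
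\]
Recall that $P_j=\one[U_j\le0]$. Since $\lambda$ is decreasing and $1-e^{t}\le\lambda(t)\le e^{-t}$, at every point
\[
\Psi_j^--\eta\le P_j\le\Psi_j^++\eta,\qquad0\le\Psi_j^+-\Psi_j^-\le\one[|U_j|\le2]+\eta .
\]
Extend $f$ multilinearly to $[0,1]^r$ and set $\widetilde F=f(\Psi_1^-,\dots,\Psi_r^-)$. The extension is $1$-Lipschitz in each argument, so
\[
|F-\widetilde F|\le\sum_{j=1}^r\big(\Psi_j^+-\Psi_j^-+\eta\big).
\]
Under the uniform distribution, the right side has expectation at most $r(\frac\eps{8r}+2\eta)=\eps/4$. The generator $\delta$-fools each $\Psi_j^\pm$, so under the generator its expectation is at most $\eps/4+2r\delta\le\eps/2$.

The coefficients of the multilinear extension have total absolute value at most $3^r$. Each product of distinct $\Psi_j^-$ is a mollifier with at most $rk$ factors. Hence the generator fools $\widetilde F$ with error $3^r\delta=\eps/4$. The three errors add up to at most $\eps$.
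\end{proof}

\section{Discretization}

We now pass to real-valued inputs by computing each coordinate from its own block of $B$ bits.

\begin{lemma}\label{lem:subst}
Let $p:\R^n\to\R$ be a polynomial of degree at most $d$, and let $\pi_1,\dots,\pi_n:\{0,1\}^B\to\R$. Suppose that either
\begin{enumerate}
\item[(i)] $p$ is $\Delta$-local, or
\item[(ii)] all nonconstant coefficients of $p$ are nonnegative, and all $\pi_c\ge0$.
\end{enumerate}
Then $p(\pi_1(z_1),\dots,\pi_n(z_n))$ is an $M$-cancellation-free function of $nB$ bits. We can take $\log M=O((\Delta+1)B)$ in case (i), and $\log M=O(d(B+\log n))$ in case (ii).
\end{lemma}

\begin{proof}
Consider the derivative in a bit of block $c$. In case (i) it depends on at most $(\Delta+1)B$ bits, and Lemma~\ref{lem:examples} applies. In case (ii), write $p=\sum_{j\ge0}x_c^jp_j$ with $p_j$ free of $x_c$. Let $a_0,a_1\ge0$ be the values of $\pi_c$ when the bit is $0$ and $1$. The derivative is $\sum_{j\ge1}(a_1^j-a_0^j)p_j$, and all the differences $a_1^j-a_0^j$ have the same sign. So its positive part is $\sum_{j\ge1}\max\{a_1^j-a_0^j,0\}\,p_j$. This is a sum of at most $(n+1)^d$ nonnegative functions of at most $dB$ bits each, hence $M$-conical. The negative part is symmetric.
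\end{proof}

For example, suppose $\pi_c$ is Boolean and its mean is within $2^{-B}$ of a prescribed bias, where $B=\lceil\log(n/\eps)\rceil$. Case (ii), applied with $\pi_c$ or $1-\pi_c$ as appropriate, extends Theorem~\ref{thm:informal} to every product distribution on $\cube$, with error $2\eps$.

For Gaussian space we need two known estimates. In both, $p$ has degree at most $d$ and $\E p(g)^2=1$ for $g\sim\mathcal N(0,1)^n$.

\begin{lemma}[{\cite[Theorem 8]{CW01}}]\label{lem:CW}
$\Pr[|p(g)|\le\eta]=O(d\,\eta^{1/d})$ for every $\eta>0$.
\end{lemma}

\begin{lemma}[{\cite[Lemma 22]{Kan11}}]\label{lem:close}
If $R>1$, $\|x\|_\infty\le R$ and $\|x-x'\|_\infty\le\eta<1$, then $|p(x)-p(x')|\le\eta\,n^{d/2}O(R)^d$.
\end{lemma}

\begin{theorem}\label{thm:gauss}
Consider PTFs $\sign(p)$ on $\R^n$ of degree at most $d$, where $p$ is either $\Delta$-local or of the form $\theta\pm q(x_1^2,\dots,x_n^2)$ with $q$ having nonnegative coefficients. Arbitrary Boolean functions of $r$ intersections of $k$ such PTFs are $\eps$-fooled over $\mathcal N(0,1)^n$ by an explicit PRG with seed length $\poly(r,d,\Delta,\log(nk),1/\eps)$.
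\end{theorem}

\begin{proof}
Constant polynomials need no approximation, and we normalize the others to have $\E p(g)^2=1$. Let $R=\sqrt{8n/\eps}$ and $\eta=(\eps/(Crkd\sqrt n\,R))^d$, where $C$ is a large constant. Choose $B=O(d\log(nrkd/\eps))$ so that $n(2R/\eta+2)2^{-B}\le\eps/8$.

Split $\R$ into $2^B$ intervals of equal Gaussian measure. Let $\pi$ map the index of an interval to a rational point inside it, which can be computed in time $\poly(B)$. Given $g\sim\mathcal N(0,1)^n$, let $z_c$ be the index of the interval containing $g_c$, and put $g'_c=\pi(z_c)$. Then $z$ is uniform on $\{0,1\}^{nB}$.

By Chebyshev's inequality, $\|g\|_\infty\le R$ except with probability $\eps/8$. At most $2R/\eta+2$ of the intervals meeting $[-R,R]$ are longer than $\eta$. So, outside an event of total probability $\eps/4$, we also have $\|g-g'\|_\infty\le\eta$. In that case, by Lemma~\ref{lem:close}, $\sign(p(g))\ne\sign(p(g'))$ forces $|p(g)|\le\eta\,n^{d/2}O(R)^d$. By Lemma~\ref{lem:CW}, this happens for one of the $rk$ polynomials with probability $O(rkd\,\eta^{1/d}\sqrt n\,R)\le\eps/4$.

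Thus replacing $g$ by $g'$ changes the expectation of the test by at most $\eps/2$. By Lemma~\ref{lem:subst}, applied with $\pi$ or with $\pi^2$, each $p(g')$ is an $M$-cancellation-free function of $z$ with $\log M=\poly(d,\Delta,\log(nrk/\eps))$. It remains to generate $z$ by Theorem~\ref{thm:main} with error $\eps/2$ and to output $(\pi(z_1),\dots,\pi(z_n))$.
\end{proof}

\appendix
\section{Facts about Constant-Depth Circuits}\label{app:facts}

\begin{proof}[Proof of Fact~\ref{fact:apx}]
Form a random OR that contains each $b_j$ independently with probability $1-e^{-a_j/\theta}$. It equals $0$ with probability $\exp(-\sum_ja_jb_j/\theta)$. This is at least $1/e>1/3$ in the first case and at most $1/e^2<1/6$ in the second. Take $O(m)$ independent such ORs. By Hoeffding's inequality and a union bound over the $2^m$ inputs, they can be fixed so that the fraction of zeros among them is at least $1/3$ on every input of the first kind, and at most $1/6$ on every input of the second kind. Two fixed distinct densities can be distinguished by circuits of polynomial size and constant depth \cite{Ajt83,AB84}.
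\end{proof}

For the second fact we use the derandomized switching lemma. A string of $(b+1)n$ bits encodes a restriction as follows. Each coordinate is left free if its $b$ selection bits are all $1$, and otherwise is set to its remaining bit.

\begin{lemma}[{\cite[Lemma 7]{TX13}}]\label{lem:TX}
Let $g$ be a CNF with at most $m$ clauses of width at most $w$. Draw a restriction from a distribution on $\{0,1\}^{(b+1)n}$ that $\gamma$-fools CNFs with $m2^{w(b+1)}$ clauses. Then the restricted function has decision tree depth greater than $s$ with probability at most
\[
2^{s+w+1}(5\cdot2^{-b}w)^s+\gamma\,2^{(s+1)(2w+\log m)} .
\]
\end{lemma}

\begin{proof}[Proof of Fact~\ref{fact:switch}]
Choose $b$ with $160w\le2^b<320w$, and apply Lemma~\ref{lem:TX} with $s=w$ and $m=2^{2w}$. The first term is at most $2^{-w-1}$. So is the second, for a suitable $\gamma=2^{-O(w^2)}$. By Lemma~\ref{lem:bazzi}, this $\gamma$ is achieved when the selection bits are $\poly(w)$-wise independent and the remaining bits are uniform and independent of them. We take the independence to be at least $bw$. Let $S'$ be the resulting set of free coordinates. Every width-$w$ CNF or DNF $g$ with at most $2^{2w}$ clauses or terms then satisfies $\Pr[\DT(g_{S',z})>w]\le2^{-w}$.

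Let $h'$ be the constant bounding the depth of our circuits, and let $S$ be the intersection of $h'$ independent copies of $S'$. The first property holds with $\alpha=2^{-bh'}$. Since $w\ge\log n$, sampling $S$ takes $\poly(w)$ bits.

For the second property we may assume $M\le2^w$. The restriction $(S,z)$ has the same distribution as the composition of $h'$ independent restrictions of the form $(S',z')$. Apply these in turn. Suppose that after $j$ of them, all gates at height at most $j$ are decision trees of depth at most $w$. This holds for $j=0$, when only literals and constants are involved. A gate at height $j+1$ is then a CNF or DNF of width $w$ with at most $M2^w\le2^{2w}$ clauses or terms. After the next restriction it is a decision tree of depth at most $w$, except with probability $2^{-w}$. A union bound over the gates finishes the proof.
\end{proof}

\end{document}
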